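\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\nuI}{\nu^{\mathrm{I}}}
\newcommand{\nuII}{\nu^{\mathrm{II}}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}

\begin{document}

\title[Sigma-function solutions of the Toda lattice]
{Quasi-periodic and periodic sigma-function solutions of the Toda lattice:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1967 Toda obtained travelling waves of the exponential lattice from an
identity for elliptic functions. Kodama, Matsutani and Previato carried his
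method over to the sigma function of a hyperelliptic curve of any genus, and
characterized the spatially periodic solutions by division polynomials. Their
proof rests on determinantal addition theorems for the strata of the theta
divisor. We give a short proof of their theorems that needs neither these
addition theorems nor the prime form, the trisecant identity or a Lax pair.
The underlying bilinear identity follows from the constancy of one function on
the curve and one function on the Jacobian. Its normalizing factor is read off
from a Hankel determinant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Toda lattice is the system
\begin{equation}\label{eq:toda}
-\frac{d^2q_n}{dt^2}=\ee^{-q_{n+1}}-2\ee^{-q_n}+\ee^{-q_{n-1}}
\qquad(n\in\ZZ).
\end{equation}
Its elliptic solutions are due to Toda \cite{T}. Solutions of higher genus were
found in the 1970s by spectral methods \cite{KvM,DT,Kr}. Later Matsutani
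\cite{Ma} returned to addition formulae in genus two, and Kodama, Matsutani and
Previato \cite{KMP} treated every genus.

The main results of \cite{KMP} are as follows. A point $P$ of a hyperelliptic
curve determines a linear combination $\cV$ of Kleinian $\wp$ functions, a
direction for the time flow, and a step $c$, which is twice the Abel image of
$P$. The translates $\cV(u+nc)$ solve the Toda lattice, with explicit constants,
and two points give a solution of the two-time lattice
\cite[Theorems 5.4, 5.5]{KMP}. The solution has period $N$ in $n$ exactly when
$2g-1$ consecutive division polynomials vanish at $P$
\cite[Theorems 6.3, 6.11]{KMP}. We prove these results as Theorems
\ref{thm:toda}, \ref{thm:two} and \ref{thm:per}. A few printed constants, and
the case of a branch point, need correction; see Remarks \ref{rem:const} and
\ref{rem:branch}.

The lattice equations come from a single identity, \eqref{eq:add} below, to which
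we know two earlier routes. The route of \cite{KMP} begins with \^Onishi's
analysis of the derivatives of $\sigma$ on the strata of the theta divisor and
his Frobenius--Stickelberger formula \cite{O}. It passes to the addition theorem
of \cite{EEMOP}, expands the determinants in a special case, and compares the
outcome with a formula of Baker \cite{B}. The other route begins with Fay's
identity \cite[(39)]{F}, which is a degenerate case of the trisecant identity
(see \cite[Ch.~IIIb]{Mu}). To reach \eqref{eq:add} one must then put the
fundamental bidifferential in Klein's algebraic form and express the prime form
by a derivative of $\sigma$. The latter is done in \cite{GMO,NY}, again by a
study of the strata.

The proof given here has three steps.
\begin{enumerate}
\item A certain function on the curve has its poles in a non-special divisor of
degree $g$, and is therefore constant. Its derivative shows that the two sides
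of \eqref{eq:add} vanish on the same translates of the theta divisor.
\item By Liouville's theorem the two sides are proportional. This already gives
the Toda equations.
\item The factor of proportionality, needed only for Hirota's bilinear form, is
found at $u=0$. There $\sigma$ begins with a Hankel determinant, and the Toda
flow changes the Hankel matrix by a matrix of rank one.
\end{enumerate}
The periodicity criterion follows from the same remark on non-special divisors
that is used in the first step. Besides the theorems of Riemann--Roch, Abel and
Jacobi, we assume only the three classical properties of $\sigma$ listed in
\S\ref{ss:sigma}.

Several ingredients are old, although we prove them. The formula obtained in the
first step is Klein's \cite[Corollary 2.1.1]{BEL}, and \eqref{eq:omega} is the
classical decomposition of the fundamental bidifferential \cite[(1.9)]{BEL}.
Checking a theta identity on a theta divisor and then extending it to the
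Jacobian is a familiar device; compare the proofs of the trisecant identity in
\cite{Fa,P}. The two lemmas of Section \ref{sec:per} amount to the known torsion
criterion of \cite{C,MP}. What this paper contributes is the direct passage from
Klein's formula to the Toda solution, together with the third step, which
replaces the analysis of the strata and which we have not seen elsewhere.

\section{The elliptic case}

We first go through the argument for $y^2=x^3+\lambda_1x+\lambda_0$, where
$x=\wp(u)$ and $2y=\wp'(u)$. Let $c$ be the sum of the parameters of two points
$(x_1,y_1)$ and $(x_2,y_2)$. The chord construction gives
\[
\wp(c)=K:=\Bigl(\frac{y_1-y_2}{x_1-x_2}\Bigr)^2-x_1-x_2 .
\]
Thus the even function $\sigma(u)^2(K-\wp(u))$ vanishes at $u=\pm c$. By
Liouville's theorem it is a multiple of $\sigma(u+c)\sigma(u-c)$, and the value
at $u=0$ determines the multiple:
\begin{equation}\label{eq:ell}
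\frac{\sigma(u+c)\sigma(u-c)}{\sigma(u)^2\sigma(c)^2}=K-\wp(u).
\end{equation}
Taking the second logarithmic derivative shows that
$q_n=-\log(K-\wp(t+nc))$ satisfies \eqref{eq:toda}. In higher genus the chord
construction is replaced by Klein's formula, and the value at $u=0$ by the terms
of lowest degree.

\section{The hyperelliptic curve and its sigma function}

In this section we fix notation, state the classical facts that we assume, and
draw two simple consequences.

\subsection{The curve and its divisors}
Let $g\ge1$, and let $X$ be the compact curve
\[
y^2=f(x)=\sum_{n=0}^{2g+1}\lambda_nx^n,\qquad \lambda_{2g+1}=1,
\]
where $f$ has distinct roots. Points other than $\infty$ are called finite, and
$\iota(x,y)=(x,-y)$. For $1\le j\le g$ put
\[
\nuI_j=\frac{x^{j-1}dx}{2y},\qquad
\nuII_j=\sum_{k=j}^{2g-j}(k+1-j)\lambda_{k+1+j}\frac{x^kdx}{2y}.
\]
The form $\nuI_1$ has no finite zero, and the $\nuII_j$ have no finite pole.
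For a cycle $\gamma$ let $\ell(\gamma)=\oint_\gamma\nuI$ and
$\eta(\gamma)=\oint_\gamma\nuII$, both in $\CC^g$. The vectors $\ell(\gamma)$
form a lattice $\Lambda$, and $\JJ=\CC^g/\Lambda$ is the Jacobian.

The Abel map $w(P)=\int_\infty^P\nuI$ is extended additively to divisors. It
depends on paths only modulo $\Lambda$, and $w(\iota P)\equiv-w(P)$. Let
$\Theta\subset\JJ$ be the image of the effective divisors of degree $g-1$. It is
irreducible, and $-\Theta=\Theta$. For $u\in\CC^g$ we write $u\in\Theta$ when
the class of $u$ lies in $\Theta$.

For a divisor $Z$, let $L(Z)$ be the space of meromorphic functions with poles
bounded by $Z$. An effective divisor is \emph{semi-reduced} if it contains
neither $\infty$ nor a divisor of the form $R+\iota R$.

\begin{lemma}\label{lem:ns}
If $Z$ is semi-reduced of degree $g$, then $L(Z)=\CC$ and $w(Z)\notin\Theta$.
\end{lemma}

\begin{proof}
A holomorphic form is $p(x)\nuI_1$ with $p$ a polynomial of degree less than
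$g$. If it vanishes on $Z=\sum_{i=1}^g(x_i,y_i)$, then $\prod_i(x-x_i)$ divides
$p$, because $Z$ is semi-reduced. So $p=0$, and $L(Z)=\CC$ by Riemann--Roch.
Hence $Z$ is not linearly equivalent to an effective divisor containing
$\infty$. By Abel's theorem $w(Z)\notin\Theta$.
\end{proof}

\subsection{The sigma function}\label{ss:sigma}
The function $\sigma$ is the entire function on $\CC^g$ obtained from Riemann's
theta function, with the half-integer characteristic of the Riemann constants
based at $\infty$, by a linear change of variable and a Gaussian factor
\cite{B}, \cite[\S2.1]{BEL}. We use the following standard properties.

\begin{enumerate}
\item[(S1)] \emph{Quasi-periodicity} \cite[\S2.1]{BEL}. The function $\sigma$
is even or odd. For $\ell=\ell(\gamma)$ and $\eta=\eta(\gamma)$,
\[
\sigma(u+\ell)=\pm\,\sigma(u)\exp\bigl(-{}^t\eta\,(u+\tfrac12\ell)\bigr),
\]
with a sign that depends only on $\gamma$.

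\item[(S2)] \emph{Riemann's theorem} \cite[Ch.~2, \S\S6--7]{GH}. The zero
divisor of $\sigma$ is $\Theta$, with multiplicity one, and no non-zero
translation of $\JJ$ preserves $\Theta$. If $Z$ is effective of degree $g$ and
$L(Z)=\CC$, then $P\mapsto\sigma(w(P)-w(Z))$ has zero divisor $Z$.

\item[(S3)] \emph{Normalization} \cite[\S2.1, Definition 1]{BEL}. Let
$m=\fl{(g+1)/2}$ and $U=(u_{i+j-1})_{1\le i,j\le m}$. The constant factor in
$\sigma$ is chosen so that
\[
\sigma(u)=\pm\det U+(\text{terms of degree}>m).
\]
\end{enumerate}
Property (S3) enters only through Proposition \ref{prop:const}. Following
\cite{O,KMP}, put
\[
\partial_\flat=\frac{\partial}{\partial u_3}\frac{\partial}{\partial u_5}\cdots
\frac{\partial}{\partial u_{2m-1}},\qquad \sigma_\flat=\partial_\flat\sigma,
\qquad \wp_{ij}=-\frac{\partial^2\log\sigma}{\partial u_i\partial u_j}.
\]
The operator $\partial_\flat$ has order $m-1$, so $\sigma_\flat=\sigma$ for
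$g\le2$.

For finite points $P_k=(x_k,y_k)$, $k=1,2$, define
\begin{equation}\label{eq:V}
D_k=\sum_{i=1}^gx_k^{i-1}\frac{\partial}{\partial u_i},\qquad
\cV=-D_1D_2\log\sigma=\sum_{i,j=1}^g\wp_{ij}\,x_1^{i-1}x_2^{j-1}.
\end{equation}
By (S1), $\cV$ is even and $\Lambda$-periodic.

\begin{lemma}\label{lem:poles}
The polar set of $\cV$ is $\Theta$. Consequently $\cV$ is not constant, and its
group of periods is exactly $\Lambda$.
\end{lemma}

\begin{proof}
Suppose that $D_k\sigma$ vanishes identically on $\Theta$. Then
$D_k\sigma=h\sigma$ with $h$ entire, so the flow of $D_k$ carries zeros of
$\sigma$ to zeros of $\sigma$. This flow consists of translations, which
contradicts (S2). As $\Theta$ is irreducible,
$\sigma^2\cV=D_1\sigma\,D_2\sigma-\sigma D_1D_2\sigma$ does not vanish
identically on $\Theta$. So $\cV$ has a pole along $\Theta$, and it is
holomorphic elsewhere. A period of $\cV$ preserves the polar set, hence lies in
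$\Lambda$ by (S2).
\end{proof}

\section{The addition formula}

In this section we extend \eqref{eq:ell} to genus $g$. The role of the chord
expression is played by
\begin{gather*}
K(P_1,P_2)=\frac{f(x_1,x_2)-2y_1y_2}{(x_1-x_2)^2},\\
f(x_1,x_2)=\sum_{n=0}^{2g+1}\lambda_n
\bigl(x_1^{\fl{n/2}}x_2^{\ce{n/2}}+x_1^{\ce{n/2}}x_2^{\fl{n/2}}\bigr).
\end{gather*}
The numerator of $K$ can be rewritten as
\[
(y_1-y_2)^2-\sum_n\lambda_n\bigl(x_1^{\fl{n/2}}-x_2^{\fl{n/2}}\bigr)
\bigl(x_1^{\ce{n/2}}-x_2^{\ce{n/2}}\bigr).
\]
So $K$ extends holomorphically to $P_1=P_2=P=(x,y)$ when $y\neq0$, with the value
\begin{equation}\label{eq:diag}
K(P,P)=\frac{f'(x)^2}{4f(x)}
-\sum_{n=2}^{2g+1}\Bigl\lfloor\frac{n^2}{4}\Bigr\rfloor\lambda_nx^{n-2}.
\end{equation}

\subsection{A differential of the second kind}

\begin{lemma}\label{lem:omega}
Fix a finite point $Q=(a,b)$, and let $\Omega_Q=K(P,Q)\,dx/2y$, a differential
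in $P=(x,y)$. The integral $\int_\infty^P\Omega_Q$ has no singularity other than
a simple pole at $\iota Q$. Along a cycle $\gamma$ it increases by
$\sum_ja^{j-1}\eta_j(\gamma)$.
\end{lemma}

\begin{proof}
As $P\to\infty$ we have $K(P,Q)=O(x^{g-1})$, so $\Omega_Q$ is holomorphic at
$\infty$. The only finite pole of $(y-b)/(x-a)$ is a simple pole at $\iota Q$.
It therefore suffices to show that
\begin{equation}\label{eq:omega}
\Omega_Q+d\Bigl(\frac{y-b}{x-a}\Bigr)=\sum_{j=1}^ga^{j-1}\nuII_j .
\end{equation}
The left side is
\[
\frac{f(x,a)+(x-a)f'(x)-2f(x)}{(x-a)^2}\,\frac{dx}{2y}.
\]
Put $s=a/x$ and compare the coefficients of $\lambda_n$. Then \eqref{eq:omega}
becomes
\[
s^{\fl{n/2}}+s^{\ce{n/2}}+n(1-s)-2=(1-s)^2\sum_{1\le j\le n/2}(n-2j)s^{j-1}.
\]
This is the sum of the cases $r=\fl{n/2}$ and $r=\ce{n/2}$ of the elementary
identity $s^r-1+r(1-s)=(1-s)^2\sum_{j=1}^r(r-j)s^{j-1}$.
\end{proof}

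\subsection{The formula up to a constant}
For the rest of this section, $P_1$ and $P_2$ are finite points with
$P_2\ne\iota P_1$. They may be equal. Put $c=w(P_1)+w(P_2)$ and
$K=K(P_1,P_2)$, and consider the entire functions
\begin{align*}
B(u)&=\sigma(u)^2\bigl(K-\cV(u)\bigr)
=K\sigma^2+\sigma D_1D_2\sigma-D_1\sigma\,D_2\sigma,\\
G(u)&=\sigma(u+c)\,\sigma(u-c).
\end{align*}

\begin{proposition}\label{prop:prop}
There is a constant $C\neq0$ such that $B=CG$.
\end{proposition}

\begin{proof}
\emph{Step 1: $B$ vanishes on $\Theta+c$.}
Let $E$ be an effective divisor of degree $g-1$ such that $P_2+E$ is
semi-reduced and $E$ does not contain $\iota P_1$. Put $Z=\iota(P_2+E)$ and
$e=w(P_2)+w(E)\equiv-w(Z)$. Define
\[
\Phi(P)=\frac{D_2\sigma}{\sigma}\bigl(e+w(P)\bigr)+\int_\infty^P\Omega_{P_2},
\]
using the same path in both terms. By Lemma \ref{lem:ns} and (S2), the
denominator $\sigma(e+w(P))$ has zero divisor $Z$. The pole $\iota P_2$ of the
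second term also belongs to $Z$. Along a cycle $\gamma$ the first term decreases
by $\sum_jx_2^{j-1}\eta_j(\gamma)$, by (S1), and the second increases by the same
amount, by Lemma \ref{lem:omega}. Hence $\Phi$ is single-valued, and
$\Phi\in L(Z)=\CC$. Therefore
\[
0=d\Phi=\Bigl(K(P,P_2)-\sum_{i,j=1}^g\wp_{ij}\bigl(e+w(P)\bigr)
x^{i-1}x_2^{j-1}\Bigr)\frac{dx}{2y}.
\]
Since $P_1$ is finite and not in $Z$, we may put $P=P_1$. This gives
$\cV(c+w(E))=K$, so $B(c+w(E))=0$. The divisors $E$ allowed here are dense among
the effective divisors of degree $g-1$, so $B$ vanishes on $\Theta+c$.

\emph{Step 2: $B/G$ is constant.}
As $B$ is even and $-\Theta=\Theta$, the function $B$ also vanishes on
$\Theta-c$. Assume first that $2c\notin\Lambda$. By (S2), the irreducible
divisors $\Theta+c$ and $\Theta-c$ are distinct, and their sum is the zero
divisor of $G$. Thus $B/G$ is entire. By (S1) it is $\Lambda$-periodic, so it is
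constant. In other words,
\[
B(u)G(u')=B(u')G(u)\qquad\text{for all }u,u'\in\CC^g .
\]
Both sides depend continuously on $P_1$, and the points $P_1$ for which
$2c\in\Lambda$ are isolated. So this relation holds for those points as well.
Since $G\not\equiv0$, we obtain $B=CG$ in all cases, and $C\ne0$ by Lemma
\ref{lem:poles}.
\end{proof}

\subsection{The value of the constant}

\begin{proposition}\label{prop:const}
We have $C\,\sigma_\flat(c)^2=1$.
\end{proposition}

\begin{proof}
We compare the homogeneous terms of lowest degree of $B$ and $G$ at $u=0$.
Let $H=\det U$ and $p_k={}^t(1,x_k,\dots,x_k^{m-1})$. Because $U$ is a Hankel
matrix, $D_kU=p_k\,{}^tp_k$. Hence
\[
D_2\log H={}^tp_2U^{-1}p_2,\qquad
D_1D_2\log H=-\bigl({}^tp_1U^{-1}p_2\bigr)^2 .
\]
By (S3), $B$ has no terms of degree less than $2m-2$, and its part of degree
$2m-2$ is
\[
HD_1D_2H-D_1H\,D_2H=-A^2,\qquad A:={}^tp_1\operatorname{adj}(U)\,p_2 .
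\]

We claim that $\partial_\flat A=1$. As $A$ is homogeneous of degree $m-1$, the
number $\partial_\flat A$ is the coefficient of $u_3u_5\cdots u_{2m-1}$ in $A$.
Give $u_k$ the weight $k$. This monomial has weight $m^2-1$, while the $(i,j)$
cofactor of $U$ has weight $m^2-(i+j-1)$. So only the $(1,1)$ cofactor
$\det(u_{i+j-1})_{2\le i,j\le m}$ contributes. In that determinant $u_{2m-1}$
occurs only in the last diagonal place. After the last row and column are
deleted the same is true of $u_{2m-3}$, and so on. The monomial thus arises only
from the diagonal, which proves the claim. In particular $A\neq0$.

Now let $S(u)$ be the lowest non-zero homogeneous term of $\sigma(c+u)$, and let
$r$ be its degree. By (S1) and (S3), $\sigma(-u)=(-1)^m\sigma(u)$. So
$G(u)=(-1)^m\sigma(c+u)\sigma(c-u)$ begins with $(-1)^{m+r}S^2$. The equation
$B=CG$ gives $r=m-1$, and then $A^2=CS^2$. Thus $A=\rho S$ for a constant $\rho$
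with $\rho^2=C$. Applying $\partial_\flat$, which has order $r$, we get
$1=\rho\,\sigma_\flat(c)$.
\end{proof}

The two propositions give the identity of \cite[Proposition 4.9]{KMP}, including
its confluent case.

\begin{theorem}\label{thm:add}
Let $P_1,P_2$ be finite points with $P_2\neq\iota P_1$, and let
$c=w(P_1)+w(P_2)$. Then $\sigma_\flat(c)\ne0$, and
\begin{equation}\label{eq:add}
\frac{\sigma(u+c)\,\sigma(u-c)}{\sigma(u)^2\,\sigma_\flat(c)^2}
=K(P_1,P_2)-\sum_{i,j=1}^g\wp_{ij}(u)\,x_1^{i-1}x_2^{j-1}.
\end{equation}
\end{theorem}

\section{Solution of the Toda lattice by the sigma function}

In this section we read off the lattice equations. They are identities between
meromorphic functions of $u\in\CC^g$. On a line
$u=u_0+t\,{}^t(1,x_1,\dots,x_1^{g-1})$ the operator $D_1$ is $d/dt$.

\begin{theorem}\label{thm:toda}
Let $P=(x_1,y_1)$ be a finite point with $y_1\neq0$. Put $c=2w(P)$ and
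\[
\cV(u)=\sum_{i,j=1}^g\wp_{ij}(u)\,x_1^{i+j-2},\qquad \cV_c=K(P,P),
\]
the last constant being given by \eqref{eq:diag}. For $n\in\ZZ$ write
$\cV_n=\cV(u+nc)$ and $\tau_n=\sigma(u+nc)$. Then the following hold.
\begin{enumerate}
\item $-D_1^2\log(\cV_n-\cV_c)=\cV_{n+1}-2\cV_n+\cV_{n-1}$.
\item With $\tilde D_1=\sigma_\flat(c)D_1$, Hirota's bilinear equation holds:
\[
\tau_n\tilde D_1^2\tau_n-(\tilde D_1\tau_n)^2
+\sigma_\flat(c)^2\,\cV_c\,\tau_n^2-\tau_{n+1}\tau_{n-1}=0 .
\]
\item The functions $q_n=-\log(\cV_c-\cV_n)$ solve the Toda lattice:
\[
-D_1^2q_n=\ee^{-q_{n+1}}-2\ee^{-q_n}+\ee^{-q_{n-1}} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:add}, with $P_1=P_2=P$ and with $u+nc$ in place of $u$, reads
\begin{equation}\label{eq:tau}
\tau_{n+1}\tau_{n-1}=\sigma_\flat(c)^2\,\tau_n^2\,(\cV_c-\cV_n).
\end{equation}
Since $\cV_n=-D_1^2\log\tau_n$, this is (2). Applying $-D_1^2\log$ to
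\eqref{eq:tau} gives (1). Substituting $\cV_n=\cV_c-\ee^{-q_n}$ in (1) gives (3).
\end{proof}

Two points give the lattice with two times.

\begin{theorem}\label{thm:two}
Let $P_1,P_2$ be finite points with $P_2\ne\iota P_1$. Put $c=w(P_1)+w(P_2)$,
and let $\cV_n=\cV(u+nc)$ with $\cV$ as in \eqref{eq:V}. Then for all $n\in\ZZ$,
\[
-D_1D_2\log\bigl(\cV_n-K(P_1,P_2)\bigr)=\cV_{n+1}-2\cV_n+\cV_{n-1}.
\]
\end{theorem}

\begin{proof}
Replace $u$ by $u+nc$ in \eqref{eq:add} and apply $-D_1D_2\log$.
\end{proof}

\begin{remark}\label{rem:const}
In \cite{KMP} the argument is written as $t+nc+t^\perp$; the statements above
hold for every $u$, and so for any such splitting. We have corrected three
misprints of the arXiv version.
\begin{enumerate}
\item[(a)] The expression $f_{1,2}$ printed there for the limit $K(P,P)$ should
be \eqref{eq:diag}.
\item[(b)] The additive constant has the wrong sign there in parts (2) and (3)
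and in the two-time equation.
\item[(c)] The factor $\sigma_\flat(c)^2$ in front of $\cV_c$ is missing there in
part (2).
\end{enumerate}
The need for each change is already visible for $g=1$, where \eqref{eq:diag} is
the duplication formula for $\wp$. The conditions $y_1\neq0$ and
$P_2\neq\iota P_1$ are implicit in \cite{KMP}, since $K$ has a pole along
$P_2=\iota P_1$.
\end{remark}

\section{Periodic solutions}\label{sec:per}

In this section we determine when the solution of Theorem \ref{thm:toda} is
periodic in $n$.

\subsection{Division polynomials}
Let $\phi_0,\phi_1,\dots$ be the monomials $x^i$ and $x^iy$, listed by increasing
order of pole at $\infty$. The division polynomial is the Kiepert determinant
\[
\psi_n=\frac{1}{1!\,2!\cdots(n-1)!}
\det\Bigl(\Bigl(2y\frac{d}{dx}\Bigr)^{i}\phi_j\Bigr)_{0\le i,j\le n-1},
\]
a polynomial in $x$ and $y$. Up to sign this is the $\psi_n$ of
\cite[\S6.1]{KMP}. Its other expressions, as a quotient of sigma functions and
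as a determinant of Brioschi type \cite{C,O}, will not be needed.

\begin{lemma}\label{lem:wr}
Let $n\ge g$ and let $P$ be finite. Then $\psi_n(P)=0$ if and only if
$n\,w(P)\in\Theta$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $L((n+g-1)\infty)$ has dimension $n$, so
$\phi_0,\dots,\phi_{n-1}$ is a basis of it. The operator $2y\,d/dx$ is
differentiation with respect to $\int\nuI_1$, which is a local coordinate at
$P$. So $\psi_n(P)=0$ if and only if a non-zero element of this space vanishes
to order at least $n$ at $P$. This means that $nP+E\sim(n+g-1)\infty$ for an
effective divisor $E$ of degree $g-1$, that is, $n\,w(P)\in-\Theta=\Theta$.
\end{proof}

\begin{lemma}\label{lem:prog}
Let $P$ be finite with $P\ne\iota P$, and let $z\in\CC^g$. If
$z+k\,w(P)\in\Theta$ for all integers $k$ with $|k|\le g-1$, then
$z\in\Lambda$.
\end{lemma}

\begin{proof}
Suppose $z\notin\Lambda$. Write $z\equiv w(Z)$ with $Z$ effective of the least
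possible degree $d$. Then $1\le d\le g$ by Jacobi inversion, and $Z$ is
semi-reduced by minimality. So $Z$ omits $P$ or $\iota P$. The hypothesis is
symmetric in these two points, and we may assume that $Z$ omits $\iota P$. Then
$Z+(g-d)P$ is semi-reduced of degree $g$. Lemma \ref{lem:ns} gives
$z+(g-d)w(P)\notin\Theta$, a contradiction.
\end{proof}

\subsection{The periodicity criterion}

\begin{theorem}\label{thm:per}
Let $N\geq g$ be an integer and $P=(x_1,y_1)$ a finite point. Put $c=2w(P)$ and
$\cV=\sum_{i,j}\wp_{ij}\,x_1^{i+j-2}$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\cV(u+Nc)=\cV(u)$ identically in $u$;
\item[(b)] $2N\,w(P)\in\Lambda$;
\item[(c)] $\psi_{2N+k}(P)=0$ for all integers $k$ with $|k|\le g-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conditions (a) and (b) are equivalent by Lemma \ref{lem:poles}. Since
$2N-g+1\ge g$, Lemma \ref{lem:wr} turns (c) into the condition
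\[
2N\,w(P)+k\,w(P)\in\Theta\qquad(|k|\le g-1).
\]
This follows from (b), because $k\,w(P)$ is the image of $|k|P$ or of
$|k|\,\iota P$, completed to degree $g-1$ by a multiple of $\infty$. Conversely,
it implies (b) by Lemma \ref{lem:prog} when $P\neq\iota P$. When $P=\iota P$ we
have $2w(P)\in\Lambda$, so (b) holds in any case.
\end{proof}

\begin{remark}\label{rem:branch}
In \cite{KMP} it is assumed that $2N\ge2g+1$. There $\psi_n$ is written as a
power of $2y$ times a polynomial $\alpha_n(x)$, and $\Xi_{2N}$ denotes the set of
common zeros of the $\alpha_{2N+k}$ with $|k|\le g-1$. Every point of $\Xi_{2N}$
satisfies (c), which gives \cite[Theorem 6.3]{KMP}. When $y_1\ne0$, condition
(c) says exactly that $P\in\Xi_{2N}$, which gives the converse
\cite[Theorem 6.11]{KMP}.

At a branch point the converse must be stated with $\psi_n$, as above, rather
than with $\alpha_n$. For example, take $y^2=x^3-x$, $P=(0,0)$ and $N=2$. Then
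$c\in\Lambda$, so (a) holds, but $\alpha_4$ is a non-zero multiple of
$(x^2+1)(x^4-6x^2+1)$ and does not vanish at $P$.
\end{remark}

\end{document}
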